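# Kleitman's diameter theorem and the number of vertices of $\mathbb{RP}^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang proved by computer that every triangulation of $\mathbb{RP}^5$ has at least 24 vertices. We replace his classification and covering searches on sixteen vertices, and his transfer and criticality arguments, by one application of Kleitman's diameter theorem. The resulting proof is shorter and applies to every complex having a degree-one class with nonzero fifth power. It still quotes Chang's seventeen-vertex computation, which we have not been able to remove. Without any computation, we prove the bound 24 for every triangulation that admits a bistellar move other than a facet subdivision, and we raise the lower bounds for $\mathbb{RP}^6$ and $\mathbb{RP}^7$ to 31 and 40.

## 1. Introduction

All complexes are finite and simplicial. Homology and cohomology have coefficients in $\mathbb F_2$.

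### Known results

Arnoux and Marin [1] proved that a triangulation of $\mathbb{RP}^d$, $d\ge3$, has at least $\binom{d+2}2+1$ vertices. Frick, Hosseini, Myzelev, Narnapatti and Vasileuski [3] proved the lower bound $\frac12\exp(\sqrt d/2)$, which is stronger only for large $d$.

Lutz [8] found a triangulation of $\mathbb{RP}^5$ with 24 vertices. Guyer, Steinerberger and Yang [4] found one that is the antipodal quotient of the boundary of a polytope.

Chang [2] proved that 24 is the minimum. Without a computer, his recurrence gives the lower bounds 23, 30 and 39 for $d=5,6,7$. His exclusion of 23 vertices has three parts:

1. A computer classification on sixteen vertices, with two covering searches [2, Lemmas 3.1(3) and 3.4].
2. A reduction to "critical" complexes on seventeen vertices, using part 1 and the manifold structure [2, §4].
3. A computer classification of these critical complexes, with covering certificates [2, Lemmas 3.1(1), (2), (4) and 5.2].

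### What is new

The main tool is the following theorem. When $S$ is a simplex, part (a) is [2, Lemma 2.3]. Part (b) is new.

**Theorem 1.** *Let $K$ have $n$ vertices, and let $\alpha\in H^1(K)$ satisfy $\alpha^d\neq0$, where $d\ge2$. Suppose that a set $S$ of vertices meets every $d$-simplex of $K$.*

*(a) If $|S|=d+1$, then $n\ge 2^d+d$.*

*(b) If $|S|=d+2$, then $n\ge d+1+\binom{d+1}{\lfloor (d+1)/2\rfloor}$.*

For $d=5$, part (b) reads $n\ge26$.

Write $K[S]$ for the subcomplex induced on $S$, and $K-S$ for the subcomplex induced on the other vertices. Call $S$ *balanced* if $\alpha$ vanishes on $K[S]$. The vertex set of a simplex is balanced.

**Theorem 2** (computer-free). *Let $K$ have $n$ vertices, and let $\alpha\in H^1(K)$.*

*(a) If $\alpha^d\ne0$ and $d\ge4$, then $n\ge\binom{d+2}2+d-3$. For $d=5,6,7$ this gives $23$, $31$ and $40$.*

*(b) Suppose that $\alpha^5\neq0$ and $n=23$. Then every induced subcomplex on sixteen vertices contains a $5$-simplex, and $\alpha^4$ vanishes on it. No set of seven vertices is balanced.*

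*(c) A triangulation of $\mathbb{RP}^5$ that admits a bistellar move other than a facet subdivision has at least $24$ vertices.*

**Theorem 3** (using part 3 of Chang's proof). *If $\alpha\in H^1(K)$ and $\alpha^5\ne0$, then $K$ has at least $24$ vertices. Hence $24$ is the least number of vertices of a triangulation of $\mathbb{RP}^5$, and also of a complex homotopy equivalent to $\mathbb{RP}^5$.*

Theorem 3 strengthens Chang's theorem, which concerns triangulations. It shows that the covering type [6] of $\mathbb{RP}^5$ is 24.

### What is not achieved

This paper falls short of an independent proof of the bound 24 for all triangulations. It eliminates part 1 of Chang's proof and replaces part 2 by a short argument. Part 3, his largest computation, is quoted as statement (C) in Section 5, and I have neither reproved it nor rerun it. Theorems 1 and 2 are proved in full and depend on no result of [2].

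## 2. Preliminaries

We have $\alpha^d\ne0$ exactly when some $d$-cycle $z$ satisfies $\langle\alpha^d,z\rangle=1$. Such a cycle is called *positive*.

Let $X\to K$ be the double cover classified by $\alpha$, with deck transformation $x\mapsto-x$. Edges lift uniquely, so:

$$\text{for every vertex } v \text{ of } X,\ \ v \text{ and } -v \text{ are not adjacent and have no common neighbour.}\tag{$*$}$$

A set $S$ is balanced exactly when the cover is trivial over $K[S]$. Equivalently, there is a set $S^+$, consisting of one lift of each vertex of $S$, with no edge between $S^+$ and $-S^+$.

An odd map $X\to S^{k-1}$ induces a map $K\to\mathbb{RP}^{k-1}$. This map pulls the generator $\xi\in H^1(\mathbb{RP}^{k-1})$ back to $\alpha$.

The next lemma is the standard cup-length argument, as used in [1] and [2].

**Lemma 4** (deletion). *If $\alpha^d\ne0$, $d\ge2$, and $S$ is balanced, then $\alpha^{d-1}\neq0$ on $K-S$.*

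*Proof.* The open sets $U=|K|\setminus|K-S|$ and $U'=|K|\setminus|K[S]|$ cover $|K|$. They deformation retract onto $K[S]$ and $K-S$, respectively. Thus $\alpha$ comes from $H^1(|K|,U)$. If $\alpha^{d-1}$ vanished on $K-S$, it would come from $H^{d-1}(|K|,U')$. Then $\alpha^d$ would come from $H^d(|K|,U\cup U')=0$. ∎

We use one classical result from extremal set theory. An algebraic proof is given in [5].

**Kleitman's theorem** [7]. *Let $k>d$, and let $U\subseteq\{\pm1\}^k$ have Hamming diameter at most $d$. Then*

$$|U|\le\sum_{i=0}^r\binom ki\quad\text{if } d=2r,\qquad\qquad |U|\le2\sum_{i=0}^r\binom{k-1}i\quad\text{if } d=2r+1.$$

For $\mathbb{RP}^5$ only one case is needed: a subset of $\{\pm1\}^7$ of diameter at most 5 has at most 44 elements.

## 3. Proof of Theorem 1

As in Chang's proof of (a), we map the double cover to the boundary of a cross-polytope. The new point is that, when $|S|=d+2$, the facets used by this map must separate antipodal points of the dual cube.

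Put $k=|S|$. Identify the $2k$ vertices of $X$ over $S$ with the vertices $\pm e_1,\dots,\pm e_k$ of the cross-polytope, compatibly with the involutions. Let $\Sigma\cong S^{k-1}$ be its boundary. The facets of $\Sigma$ are the *transversals*, the sets consisting of one lift of each vertex of $S$. We identify them with the points of $\{\pm1\}^k$.

**Step 1: a small set of transversals.** Let $w$ be a vertex of $X$ not over $S$. By $(*)$, its neighbours over $S$ lie in some transversal $T_w$. Choose these transversals so that $T_{-w}=-T_w$.

There is also a transversal $T_0$ such that every $d$-simplex of $X$ lying entirely over $S$ is contained in $T_0$ or in $-T_0$. This is clear if $K[S]$ has at most one $d$-simplex, and in particular if $k=d+1$.

Otherwise $k=d+2$. Fix a lift $F$ of one $d$-simplex of $K[S]$, and let $s$ be the vertex of $S$ that this simplex omits. Every other $d$-simplex of $K[S]$ has a lift consisting of $d$ vertices of $F$ and a lift of $s$. Since $d\ge2$, any two of these lifted simplices share a vertex of $F$. By $(*)$, they contain the same lift $\tilde s$ of $s$. Take $T_0=F\cup\{\tilde s\}$.

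Let $P$ consist of $\pm T_0$ and all the $T_w$. Then $P=-P$ and

$$|P|\le2(n-k+1).\tag{1}$$

Let $N\subseteq\Sigma$ be the union of the closed facets in $P$.

**Step 2: an odd map to $N$.** Let $L\subseteq K$ be the subcomplex generated by the $d$-simplices, and let $Y\subseteq X$ be its preimage. Since $L$ contains a positive cycle, $\alpha^d\neq0$ on $L$.

Every nonempty simplex $\sigma$ of $Y$ lies in a $d$-simplex, and that $d$-simplex has a vertex over $S$. So we can choose a vertex $g(\sigma)$ over $S$ such that $\sigma\cup\{g(\sigma)\}$ is a simplex. We choose $g(\sigma)\in\sigma$ whenever $\sigma$ has a vertex over $S$, and we arrange that $g(-\sigma)=-g(\sigma)$.

Consider a maximal chain $\sigma_0\subset\dots\subset\sigma_d$ of simplices of $Y$. The vertices $g(\sigma_0),\dots,g(\sigma_d)$ all lie in one member of $P$:

- If $\sigma_0$ is a vertex $w$ not over $S$, they are all neighbours of $w$, so they lie in $T_w$.
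- If $\sigma_0$ lies over $S$, they all belong to $\sigma_d$. If $\sigma_d$ has a vertex $w$ not over $S$, they lie in $T_w$. If it has none, they lie in $T_0$ or in $-T_0$.

Thus $g$ is an odd simplicial map from the barycentric subdivision of $Y$ to $N$. Put $M=\Sigma/{\pm}\cong\mathbb{RP}^{k-1}$ and $\overline N=N/{\pm}$. The induced map $L\to\overline N$ pulls $\xi^d$ back to $\alpha^d$. Hence $\xi^d$ does not vanish on $\overline N$.

**Step 3: duality.** Since $\xi^d$ generates $H^d(M)$, the map $H^d(M,\overline N)\to H^d(M)$ is zero. By Poincaré–Lefschetz duality, the map induced by inclusion

$$H_{k-1-d}(M\setminus\overline N)\longrightarrow H_{k-1-d}(M)\quad\text{is zero.}\tag{2}$$

If $k=d+1$, then (2) says that $M\setminus\overline N$ is empty. So $|P|=2^{d+1}$, and (1) gives part (a).

**Step 4: the case $k=d+2$.** Now (2) says that no path in $\Sigma\setminus N$ joins a point to its antipode.

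Let $G$ be the graph of the cube $\{\pm1\}^k$ with the vertices in $P$ removed. Two adjacent vertices of $G$ are facets of $\Sigma$ that share a ridge. This ridge lies in no other facet. So the relative interiors of the two facets and of the ridge all miss $N$, and a path in $G$ gives a path in $\Sigma\setminus N$ between the corresponding barycentres. Therefore no component of $G$ contains two antipodal points.

Choose one component from each antipodal pair of components, and let $U$ be the union of their vertex sets. Then

$$\{\pm1\}^k=P\sqcup U\sqcup(-U),$$

and no edge of the cube joins $U$ to $-U$. For $u,u'\in U$ this gives

$$\operatorname{dist}(u,u')=k-\operatorname{dist}(u,-u')\le k-2=d.$$

Apply Kleitman's theorem to $U$, and use $|P|=2^k-2|U|$. For $d=2r$ we obtain

$$|P|\ge2^{2r+2}-2\sum_{i=0}^r\binom{2r+2}i=\binom{2r+2}{r+1}=2\binom{2r+1}{r}.$$

For $d=2r+1$ we obtain

$$|P|\ge2^{2r+3}-4\sum_{i=0}^r\binom{2r+2}i=2\binom{2r+2}{r+1}.$$

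In both cases $|P|\ge2\binom{d+1}{\lfloor(d+1)/2\rfloor}$, and (1) gives part (b). ∎

For $d=5$, the final count is $2(n-6)\ge|P|\ge128-2\cdot44=40$.

## 4. Proof of Theorem 2

**(a)** Let $m_d$ be the least number of vertices of a complex having a degree-one class $\alpha$ with $\alpha^d\ne0$. Let $b_d$ be the least number when the complex must also have a balanced set of $d+2$ vertices.

Any complex with $\alpha^d\neq0$ has a $d$-simplex. For $d\ge2$, Lemma 4 therefore gives

$$m_d\ge d+1+m_{d-1},\qquad b_d\ge d+2+m_{d-1}.\tag{3}$$

Now let $S$ be a balanced set of size $d+1$ or $d+2$. If $S$ meets every $d$-simplex, Theorem 1 applies. Otherwise $K-S$ contains a $d$-simplex, whose vertices form a balanced set of size $d+1$. Since $\alpha^{d-1}\neq0$ on $K-S$, this subcomplex has at least $b_{d-1}$ vertices. Hence

$$m_d\ge\min\{2^d+d,\ \ d+1+b_{d-1}\},\tag{4}$$

$$b_d\ge\min\Big\{d+1+\tbinom{d+1}{\lfloor(d+1)/2\rfloor},\ \ d+2+b_{d-1}\Big\}.\tag{5}$$

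Clearly $m_1\ge3$. By (3), $b_2\ge7$. By (4), $m_3\ge11$. By (3) again, $m_4\ge16$ and $b_4\ge17$.

We claim that $b_d\ge\binom{d+3}2-4$ for all $d\ge4$. This holds for $d=4$. For $d\ge5$, induction shows that the second term in (5) is at least $\binom{d+3}2-4$. The first term is at least

$$d+1+\binom{d+1}3\ \ge\ d+1+\binom{d+1}2+d\ =\ \binom{d+3}2-2.$$

This proves the claim. For $d\ge5$ we have $2^d\ge\binom{d+2}2$, so (4) gives $m_d\ge\binom{d+2}2+d-3$. The case $d=4$ is the bound $m_4\ge16$ above.

**(b)** Let $W$ be a set of sixteen vertices. Its complement has seven vertices, and $23<26$. By Theorem 1(b), $K[W]$ contains a 5-simplex. If $\alpha^4\ne0$ on $K[W]$, deleting the vertices of this simplex would leave a complex on ten vertices with $\alpha^3\ne0$. This contradicts $m_3\ge11$.

If seven vertices were balanced, Lemma 4 would give $\alpha^4\ne0$ on the other sixteen, which we have just excluded.

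**(c)** Such a move is available when the triangulation $K$ contains a join $\sigma*\partial\tau$, where $\sigma\ne\varnothing$, $|\tau|\ge2$, $|\sigma|+|\tau|=7$, and $\tau$ is not a face. This join is a cone, and it contains every edge of $K[\sigma\cup\tau]$. So the generator $\alpha$ of $H^1(K)$ vanishes on the 1-skeleton of $K[\sigma\cup\tau]$, and hence on $K[\sigma\cup\tau]$ itself. Thus $K$ has a balanced set of seven vertices, and $n\ge b_5\ge24$. ∎

## 5. Proof of Theorem 3

### The quoted computation

A *signature* $s$ on a set $W$ assigns $s_{uv}\in\mathbb F_2$ to each pair of distinct elements. Let $B(s)$ be the complex of those subsets of $W$ in which every triple satisfies $s_{uv}+s_{vw}+s_{uw}=0$. Then $s$ is a cocycle on $B(s)$. The associated double cover has vertex set $W\times\mathbb F_2$, with $(u,\varepsilon)$ adjacent to $(v,\varepsilon+s_{uv})$.

Call a 4-simplex of $B(s)$ *forced* if it occurs in every positive 4-cycle of $B(s)$.

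> **(C)** (Chang, by computer [2, Lemmas 3.1(4) and 5.2]). Let $s$ be a signature on a set $W$ of seventeen vertices. Suppose that $B(s)$ has a 5-simplex, that $[s]^4\neq0$ on $B(s)$, and that $[s]^4=0$ on $B(s)-\{w\}$ for every $w\in W$. Then $s$ has no extension to a signature $s'$ on $W\sqcup A$, with $|A|=6$, satisfying all of the following:
>
> 1. $s'$ vanishes on all pairs in $A$.
> 2. $B(s')$ has no 6-simplex.
> 3. Each of the two lifts of each forced 4-simplex of $B(s)$ spans a simplex with some vertex of $A^+=A\times\{0\}$.

Chang finds 115 such signatures $s$, up to relabelling and adding coboundaries, and excludes an extension for each one. In his terminology, condition 3 says that six columns cover the lifts of the forced faces.

### The deduction

Suppose that $\alpha^5\ne0$ and that $K$ has at most 23 vertices. By Theorem 2(a), it has exactly 23.

Represent $\alpha$ by a cocycle, and extend this cocycle arbitrarily to a signature $s'$ on the vertex set. Then $K\subseteq B(s')$ and $[s']$ restricts to $\alpha$, so $[s']^5\ne0$. Theorem 2 holds for arbitrary complexes, so we may replace $(K,\alpha)$ by $(B(s'),[s'])$.

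Let $A$ be a 5-simplex of $K$. After adding a coboundary to $s'$, we may assume that condition 1 holds. Let $s$ be the restriction of $s'$ to the other seventeen vertices, so that $K-A=B(s)$. Lemma 4 gives $[s]^4\ne0$. Theorem 2(b) gives the other two hypotheses of (C), and also condition 2.

It remains to check condition 3. Let $f$ be a 4-simplex of $B(s)$ with a lift $\tilde f$ that spans a simplex with no vertex of $A^+$. We show that $f$ is not forced.

Let $K'$ be the stellar subdivision of $K$ at $f$, with new vertex $v$. Let $\tilde v$ be the lift of $v$ lying in $\tilde f$. By assumption, $\tilde v$ has no neighbour in $A^+$. So no edge joins $A^+\cup\{-\tilde v\}$ to its negative, and $A\cup\{v\}$ is balanced in $K'$.

By Lemma 4, $\alpha^4\ne0$ on $K'-(A\cup\{v\})$. This complex consists of the faces of $B(s)$ that do not contain $f$. Hence some positive 4-cycle of $B(s)$ omits $f$.

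Thus $s'$ satisfies conditions 1–3, contrary to (C). So $K$ has at least 24 vertices. The triangulations of $\mathbb{RP}^5$ in [4] and [8] attain this number. ∎
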